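\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{propos}{Proposition}
\numberwithin{propos}{section}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}

\makeatletter
\renewcommand\@seccntformat[1]{\csname the#1\endcsname.\quad}
\makeatother

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}

\title{Syzygies of Feigin-Stoyanovsky subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

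\begin{document}

\maketitle

\begin{abstract}
The Feigin-Stoyanovsky subspace of an integrable irreducible representation of $\widehat{\mathfrak{sl}_n}(\C)$ is a cyclic module over an abelian Lie algebra of currents. We compute the homology of this algebra with coefficients in the subspace, that is, all multigraded Betti numbers of the subspace, for every rank, level and highest weight. The answer shows that the bosonic character formula is a cancellation-free Euler characteristic: for a regular weight, each linear strand of the minimal free resolution is given by the terms of Brion's formula coming from the vertices with a fixed sum of coordinates. The proof realizes the dual of the homology as the cohomology of an increasing union of quotients of vector spaces by mirabolic groups.
\end{abstract}

\section{Introduction}

Throughout the paper $n\ge 2$ is fixed, $m=n-1$, and congruences between integers are modulo $n$. We first set up the notation and recall what is known about the characters, and then state our results.

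Let $\alpha_1,\ldots,\alpha_m$ be the simple roots of $\mathfrak{sl}_n(\C)$. Let $f_r$ be a root vector for $-(\alpha_1+\ldots+\alpha_r)$ and put $f_r(j)=f_r\otimes t^j\in\widehat{\mathfrak{sl}_n}(\C)$. The elements $f_r(-j)$ with $1\le r\le m$ and $j\ge0$ span an abelian subalgebra $P$. We enumerate them as $g_{jm+r}=f_r(-j)$, so that
$$R=\mathcal U(P)=\C[g_1,g_2,\ldots].$$
The variable $g_{jm+r}$ is given the character $t_{jm+r}=z_rq^j$. The word \emph{degree}, applied to a character, means the total degree in $z_1,\ldots,z_m$.

Fix a dominant integral weight $\lambda$ with coordinates $(a_0,\ldots,a_m)$ in the basis of fundamental weights and with level $k=a_0+\ldots+a_m$. If $v_0$ is the highest weight vector of the irreducible representation $L(\lambda)$, then $V=Rv_0$ is the Feigin-Stoyanovsky subspace. We assign the character $1$ to $v_0$. Extend the $a_i$ to an $n$-periodic sequence and define $b_i$ for all $i\in\Z$ by
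$$b_0=0,\qquad b_i-b_{i-1}=a_i.$$
In particular, $b_{i+n}=b_i+k$.

Let $\Pi$ be the polytope of finitely supported sequences $(\ell_i)_{i\ge1}$ of nonnegative numbers such that $\ell_1+\ldots+\ell_i\le b_i$ for $i\le m$ and $\ell_i+\ldots+\ell_{i+m}\le k$ for all $i$.

\begin{theorem}[Primc~\cite{primc}, see also~\cite{fjlmm2}]\label{basis}
The vectors $\prod g_i^{\ell_i}v_0$, where $\ell$ runs over the integer points of $\Pi$, form a basis of $V$.
\end{theorem}

Feigin, Jimbo, Loktev, Miwa and Mukhin~\cite{fjlmm1,fjlmm2} proved a bosonic formula
\begin{equation}\label{bosonic}
\charac V=\sum_{y}\exp(w_y\lambda-\lambda)F_y.
\end{equation}
Here the $w_y$ are certain pairwise distinct elements of the affine Weyl group, and each $F_y$ is an infinite product of factors $(1-\exp\alpha)^{-1}$ which does not depend on $\lambda$. Makhlin~\cite{makh} showed that~(\ref{bosonic}) is Brion's formula for $\Pi$. When $\lambda$ is regular (all $a_i>0$), the summands are the contributions $\tau_\ell$ of the simple vertices $\ell$, with $\exp(w_y\lambda-\lambda)=\prod t_i^{\ell_i}$, and the other vertices contribute zero.

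Formula~(\ref{bosonic}) is an analog of the Weyl-Kac formula, which it recovers in a limit. Behind the Weyl-Kac formula stands the theorem of Kostant and Garland-Lepowsky~\cite{gl}, which places each term of the numerator in a definite homology group. For $V$ the numerator is the Euler characteristic
$$\charac V\cdot\prod_{i\ge1}(1-t_i)=\sum_{i\ge0}(-1)^i\charac H_i(P,V),\qquad H_i(P,V)=\Tor_i^R(V,\C).$$
The corresponding problem is to find the individual groups, i.e. the terms of the minimal free resolution of $V$. The closest earlier result we know of is due to Bai, Gorsky and Kivinen~\cite{bgk}, who resolved the jet schemes of a double point. In the limit this settles the case $n=2$, $k=1$. We solve the problem for all $n$ and $\lambda$.

Some more notation is needed for the answer. For $s\ge0$ put $c_s=\lceil s/n\rceil$. Let $\Omega_s$ be the finite set of $w=(w_1,\ldots,w_m)\in\Z^m$ such that
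$$w_r\le r,\qquad \sum_r(r-w_r)=s,\qquad s,w_1,\ldots,w_m\text{ are pairwise incongruent}.$$
For $w\in\Omega_s$ let $D(w)=\{(r,j)\mid 1\le r\le m,\ w_r<j\le r\}$ and set
$$\mu_w=q^{\,\kappa}\prod_{r=1}^m z_r^{\,b_r-b_{w_r}},\qquad\text{where}\quad \kappa=\frac1n\Big(\sum_{j=1}^s ja_j-\sum_{(r,j)\in D(w)}ja_j\Big),$$
$$\nu_w=\prod_{\substack{(r,j)\in D(w)\\ j\equiv s}}z_rq^{(s-j)/n}\ \cdot\ \prod_{l=1}^m\prod_{\substack{(r,j)\in D(w)\\ j\equiv w_l}}\frac1{1-z_lz_r^{-1}q^{(j-w_l)/n}}.$$
Note that $\nu_w$ does not depend on $\lambda$. Finally, let
$$\Phi_s=\sum_{w\in\Omega_s}\mu_w\nu_w.$$

\begin{theorem}\label{main}
Each $\Phi_s$ expands as a power series in $q,z_1,\ldots,z_m$ with nonnegative integer coefficients, homogeneous of degree $b_s+c_s$, and
\begin{equation}\label{poincare}
\sum_{i\ge0}u^i\charac H_i(P,V)=\sum_{s\ge0}u^{c_s}\,\Phi_s\prod_{i=1}^{s-c_s}(1+ut_i).
\end{equation}
In particular, the degree $d$ component $H_i(P,V)_d$ is zero unless $d-i$ is one of the numbers $b_0,b_1,b_2,\ldots$
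\end{theorem}

For example, when $n=2$ each $\Omega_s$ has one element, and the right-hand side of~(\ref{poincare}) is
$$\sum_{r\ge0}u^rz_1^{(k+1)r}q^{kr^2-a_1r+r(3r-1)/2}\Big(1+u(z_1q^{2r})^{a_1+1}\Big)\prod_{j=1}^r\frac{1+uz_1q^{j-1}}{1-q^j}.$$
At $u=-1$ this is the Rogers-Selberg series behind the Andrews-Gordon identities, and for $k=a_1=1$ it gives the Betti numbers obtained from~\cite{bgk}. For any $n$ and $a_1=k$ the ring $V$ is the coordinate ring of the arc space of the fat point $\Spec\C[f_1,\ldots,f_m]/(f_1,\ldots,f_m)^{k+1}$. Although the defining ideal of $V$ is not monomial, (\ref{poincare}) has the shape of the Eliahou-Kervaire formula~\cite{ek} for stable monomial ideals.

Recall that a \emph{linear strand} is the part of the homology on which $d-i$ is constant. Our second result gives a meaning to the vertex contributions in Brion's formula.

\begin{theorem}\label{vertices}
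Let $\lambda$ be regular. The sum of the coordinates of any simple vertex of $\Pi$ is one of the $b_s$, and for each $s\ge0$
$$\prod_{i\ge1}(1-t_i)\sum_{\substack{\ell\text{ vertex of }\Pi\\ \ell_1+\ell_2+\ldots=b_s}}\tau_\ell=\sum_{i\ge0}(-1)^i\charac H_i(P,V)_{b_s+i}.$$
\end{theorem}

The summands on the right have different degrees, so nothing cancels there.

The idea of obtaining bosonic formulas from fixed points on a semi-infinite variety goes back to Feigin and Stoyanovsky~\cite{fs}, and the use of local cohomology to refine a fixed point formula is due to Kempf~\cite{kempf}. We work with finite dimensional objects only. We construct a chain of open embeddings $\fM_0\subset\fM_1\subset\ldots$ of quotient stacks, together with a Koszul complex whose cohomology on $\fM_s$ approximates the dual of $H_*(P,V)$. A count of weights shows that $d-i\le b_s$ on the cohomology of $\fM_s$, whereas $d-i\ge b_s$ on the cohomology supported on $\fM_s\setminus\fM_{s-1}$. Together these bounds confine each stratum to one strand and reduce the problem to an Euler characteristic. The argument determines the terms of the minimal resolution but does not give formulas for its differentials.

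\section{The dual space}\label{dual}

The following presentation of $V$ underlies the proofs of Theorem~\ref{basis}. We recall why the two statements go together. Put $f_r[\zeta]=\sum_{j\ge0}f_r(-j)\zeta^j$.

\begin{propos}\label{relations}
The annihilator of $v_0$ in $R$ is the ideal $I$ generated by
\begin{enumerate}[label=\Alph*.]
\item the monomials of degree $b_i+1$ in $g_1,\ldots,g_i$, for $1\le i\le m$;
\item the coefficients of $(\xi_1f_1[\zeta]+\ldots+\xi_mf_m[\zeta])^{k+1}$ as a series in $\xi_1,\ldots,\xi_m,\zeta$.
\end{enumerate}
\end{propos}
\begin{proof}
We have $f_i^{b_i+1}v_0=0$. The Borel subgroup of $SL_n$ preserves $\C v_0$ and can move $f_i$ to a general linear combination of $f_1,\ldots,f_i$, so the elements A annihilate $v_0$. Any nonzero combination of the $f_r$ is conjugate to a root vector, hence the $(k+1)$st power of its current vanishes on $L(\lambda)$. Since the $f_r(j)$ commute and those with $j>0$ kill $v_0$, the elements B annihilate $v_0$ as well.

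By Theorem~\ref{basis} it remains to see that the monomials given by $\Pi$ span $R/I$. An element of type B is a combination, with positive coefficients, of all monomials of degree $k+1$ with a given character. If such a monomial contains $g_ig_j$ with $j-i>m$, then replacing this factor by $g_{i+m}g_{j-m}$ preserves the character and lowers the sum of the squares of the indices. On the other hand, a monomial whose indices differ by at most $m$ is determined by its character. Indeed, its factors $f_r(-j)$ can be listed with $r$ nondecreasing so that the values of $j$ read $j_0+1,\ldots,j_0+1,j_0,\ldots,j_0$. Consequently, any monomial outside $\Pi$ is equal modulo $I$ to a (possibly empty) combination of monomials with the same character and a larger sum of squares of indices. There are finitely many monomials with a given character, so this reduction terminates.
\end{proof}

From now on \emph{graded} means $\Z/n$-graded, and we speak of the \emph{residue} of a homogeneous vector. For a graded space $W$ let $W_i$ be the component of residue $i$ and let
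$$W'=W_0\oplus\ldots\oplus W_{n-2}.$$
We grade $\C[x]$ by giving $x^j$ the residue $j$. The restricted dual of $P$ is identified with $\C[x]'$ by declaring $x^{jn+r-1}$ dual to $f_r(-j)$. The restricted dual of $R$ is then $\Sym\C[x]'$. Its elements are polynomial functions of a linear functional $\varphi$ on $\C[x]'$, and $P$ acts on them by partial derivatives. Restricted duals of $R$, $V$ and $H_i(P,V)$ are given the same characters as the original spaces.

Put $Q_i=x^i$ for $1\le i\le m$ and $Q_n=x^n-\zeta$. The functionals vanishing on $\C[x]'\cap(Q_i)$ are the linear combinations of $g_1,\ldots,g_i$ if $i\le m$, and those of $f_1[\zeta],\ldots,f_m[\zeta]$ if $i=n$. Since $b_n=k$, Proposition~\ref{relations} can be restated as follows.

\begin{propos}\label{growth}
A function $F\in\Sym\C[x]'$ lies in $V^*$ if and only if for all $1\le i\le n$ (and all $\zeta\in\C$ when $i=n$) it has degree at most $b_i$ in the directions of the functionals vanishing on $\C[x]'\cap(Q_i)$.
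\end{propos}

The dual of $H_*(P,V)$ is the cohomology $H^*(P,V^*)$ of the subcomplex
$$V^*\otimes\Lambda\C[x]'\subset\Sym\C[x]'\otimes\Lambda\C[x]'$$
of the polynomial de Rham complex.

\section{The stacks $\fM_s$}\label{stacks}

For $s\ge0$ let $W^s$ be the graded space with basis $e_0,\ldots,e_{s-1}$, where $e_j$ has residue $j$. Let $X_s$ be the vector space of linear maps $A:W^s\to W^{s+1}$ raising the residue by one. We write
$$Ah=Bh+\omega(h)e_s,\qquad B:W^s\to W^s,\quad \omega\in(W^s_{s-1})^*.$$
Observe that $\dim W^s_{s-1}=c_s$.

Let $G_s$ be the group of graded automorphisms of $W^{s+1}$ preserving the last coordinate $e_s^*$. It is the semidirect product of $K_s=\prod_iGL(W^s_i)$ and the vector group $U_s=W^s_s$, where $h\in U_s$ fixes $W^s$ pointwise and sends $e_s$ to $e_s+h$. The group $G_s$ acts on $X_s$ by conjugation and we set
$$\fM_s=[X_s/G_s].$$
Thus $\fM_s$ classifies triples $(E,\eta,A)$. Here $E$ is a graded vector bundle with fiber $W^{s+1}$, the map $\eta:E\to\cO$ is a surjection supported in residue $s$, and $A:\ker\eta\to E$ raises the residue by one. (These are quiver data for rank one sheaves on a weighted projective line, but we will not use this.) Denote the bundle $\ker\eta$ by $\cW^s$.

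Each $A\in X_s$ defines a linear map $\theta_A:W^{s+1}\to\C[x]_{\le s}$ by
$$\theta_A(e_s)=\det(x-B),\qquad \theta_A(h)=\det(x-B)\,\omega\big((x-B)^{-1}h\big)\quad\text{for }h\in W^s.$$
For $h\in W^s$ the polynomial $\theta_A(h)$ has degree less than $s$, and its coefficient of $x^{s-1}$ is $\omega(h)$.

\begin{propos}\label{theta}
~

(a) The map $\theta_A$ is graded and satisfies $\theta_A(Ah)=x\theta_A(h)$. For $g\in G_s$ one has $\theta_{gAg^{-1}}=\theta_A\,g^{-1}$.

(b) The points $A$ for which $\theta_A$ is invertible form a single free dense $G_s$-orbit.
\end{propos}
\begin{proof}
~

(a) The polynomial $\det(x-B)$ has residue $s$, and $\omega(B^ih)=0$ unless $h$ has a component of residue $s-1-i$. Hence $\theta_A$ is graded. The first identity is $\theta_A((x-B)h)=\omega(h)\theta_A(e_s)$. Equivariance under $K_s$ is clear. An element $h_0\in U_s$ replaces $B$ by $B+h_0\omega$. This changes $\det(x-B)$ into $\theta_A(e_s)-\theta_A(h_0)$ and does not affect
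$$\theta_A(h)=-\det\begin{pmatrix}x-B&h\\ \omega&0\end{pmatrix}.$$

(b) For $A_0:e_j\mapsto e_{j+1}$ we have $\theta_{A_0}(e_j)=x^j$, so the open set in question is nonempty. If $\theta_A$ is invertible, then by (a) the element $\theta_{A_0}^{-1}\theta_A\in G_s$ is the only one conjugating $A$ to $A_0$.
\end{proof}

We obtain a map of graded bundles $\theta:\cW^s\to\C[x]_{<s}\otimes\cO$ on $\fM_s$, which is an isomorphism over the open point. Consider the line bundle
$$\cL_s=\bigotimes_{i=1}^n\Big((\det\cW^s_{i-1})^{-1}\otimes\det(\C[x]_{<s})_{i-1}\Big)^{\otimes a_i}.$$
The determinants of the components of $\theta$ give it a canonical section, which trivializes it over the open point. Our main object is the Koszul complex
$$\cK_s=\cL_s\otimes\Sym(\cW^s)'\otimes\Lambda\,\C[x]_{<s}',$$
whose differential is the $\cO$-linear derivation sending $h\in(\cW^s)'$ to $\theta(h)\in\Lambda^1$. The term $\Sym^\beta\otimes\Lambda^l$ has cohomological degree $l$ and \emph{degree} $d=\beta+l$.

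The complex carries finer gradings. Let the variable $y_r$ ($1\le r\le m$) count the symmetric and exterior factors of residue $r-1$. Further, let $p\in\C^*$ act by $(E,\eta,A)\mapsto(E,p^{-s}\eta,pA)$. This replaces $\theta(h)(x)$ by $\theta(h)(x/p)$, so $\cK_s$ is equivariant if $x^j$ is given \emph{weight} $j$. In coordinates, $W^s$ has weight $0$, the entries of $B$ have weight $1$, those of $\omega$ have weight $1-s$, and the linear functions on $U_s$ have weight $s$. We record the weight by the variable $p$ and put
$$z_r=y_rp^{r-1},\qquad q=p^n.$$
Then $x^{jn+r-1}$ has character $z_rq^j$, as in Section~\ref{dual}.

\begin{propos}\label{embed}
For $s\ge1$ the open substack $\{\omega\ne0\}\subset\fM_s$ is isomorphic to $\fM_{s-1}$. The restriction of $\cK_s$ to it is quasi-isomorphic to $\cK_{s-1}$, compatibly with all the gradings.
\end{propos}
\begin{proof}
Over this substack $\eta^-=\eta A$ is a surjection from $E^-=\ker\eta$ to $\cO$, and $A$ maps $\ker\eta^-$ into $E^-$. So we get a point $(E^-,\eta^-,A^-)$ of $\fM_{s-1}$. Conversely, given such a point, define $E$ as the cokernel of
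$$\ker\eta^-\to E^-\oplus E^-,\qquad h\mapsto(A^-h,-h),$$
where the residues in the second summand are raised by one. Put $\eta=(0,\eta^-)$. The first summand maps isomorphically onto $\ker\eta$, and the inclusion of the second one defines $A$. The two constructions are mutually inverse and commute with the action of $\C^*$.

The map $\theta$ of $E$ restricts to the map $\theta$ of $E^-$, because this is so over the open point. It induces an isomorphism $\cW^s/\cW^{s-1}\to\C x^{s-1}\otimes\cO$. Hence $\cL_s$ restricts to $\cL_{s-1}$, with the same canonical section, and $\cK_{s-1}$ is a subcomplex of the restriction of $\cK_s$. If $s\equiv0$, the two complexes coincide. Otherwise choose locally a section $h$ of $\cW^s$ of residue $s-1$ with $\omega(h)=1$. Then $\cK_s$ is the tensor product of $\cK_{s-1}$ and the de Rham complex $\C[h]\to\C[h]\,\theta(h)$ in one variable, so the inclusion is a quasi-isomorphism.
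\end{proof}

Thus we have a chain of open embeddings $\fM_0\subset\fM_1\subset\ldots$, in which $\fM_0$ is the open point and $\fM_s\setminus\fM_{s-1}$ is irreducible of codimension $c_s$. Let
$$C_s^i=\mathbb H^i(\fM_s,\cK_s).$$
Since $X_s$ is affine, $K_s$ is reductive and $U_s$ is a vector group, $C_s$ is the cohomology of the total Chevalley-Eilenberg complex
\begin{equation}\label{CE}
\big(\Lambda U_s^*\otimes\Gamma(X_s,\cK_s)\big)^{K_s}.
\end{equation}

\begin{theorem}\label{limit}
Let $s=\rho n$ with $\rho\ge1$. In weights less than $s$ there is an isomorphism $C_s^i\cong H^i(P,V^*)$ respecting all the gradings.
\end{theorem}
\begin{proof}
The stack $[X_s/K_s]$ is an affine bundle over $\fM_s$. Its fiber over $(E,\eta,A)$ consists of the vectors $v\in E$ of residue $s$ with $\eta(v)=1$. The complex~(\ref{CE}) consists of the global sections of the relative de Rham complex of this bundle with coefficients in $\cK_s$. The fiber over the open point is the space of polynomials
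$$\theta(v)=x^s+\sigma_1x^{s-n}+\ldots+\sigma_\rho,$$
where $\sigma_j$ has weight $jn$. Restriction to this fiber embeds~(\ref{CE}) in the de Rham complex
\begin{equation}\label{deRham}
\C[\sigma_1,\ldots,\sigma_\rho]\otimes\Lambda(d\sigma_1,\ldots,d\sigma_\rho)\otimes\Sym\C[x]'_{<s}\otimes\Lambda\,\C[x]'_{<s}.
\end{equation}
As $X_s$ is smooth, an element of~(\ref{deRham}) belongs to the image if and only if it has no poles along the boundary divisors. These are the closures of the strata $\fM_i\setminus\fM_{i-1}$ with $1\le i\le n$.

Fix such an $i$ and consider the family of points of $X_i$ given by
$$Ae_j=e_{j+1}\quad(j<i-1),\qquad Ae_{i-1}=\varepsilon e_i+\zeta e_0,$$
where $\zeta=0$ unless $i=n$. The open subset of $X_i$ on which the $i-1$ subdiagonal entries of $B$ are nonzero is the product of this family and a subtorus of $K_i$. So the family is smooth over $\fM_i$, and poles along the $i$th divisor can be tested on it at $\varepsilon=0$.

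On the family we have $\theta(e_j)=\varepsilon x^j$ for $j<i$ and $\theta(e_i)=Q_i$. Each step of the construction in Proposition~\ref{embed} replaces $\theta(E)$ by $\theta(E)+x\theta(E)$. Therefore, when the family is regarded as a family in $\fM_s$, the map $\theta$ identifies $E$ with the free module with basis
$$\varepsilon,\ \varepsilon x,\ \ldots,\ \varepsilon x^{i-1},\quad Q_i,\ xQ_i,\ \ldots,\ x^{s-i}Q_i.$$
We draw three conclusions.
\begin{enumerate}
\item The canonical section of $\cL_s$ vanishes at $\varepsilon=0$ to order $a_1+\ldots+a_i=b_i$.
\item The functionals on $(\cW^s)'$ have the form $\varepsilon^{-1}\varphi_0+\varphi_1$, where $\varphi_0$ vanishes on the multiples of $Q_i$ and $\varphi_1$ vanishes on the polynomials of degree less than $i$.
\item The polynomial $\theta(v)$ is the sum of a monic multiple of $Q_i$ and a constant $\varepsilon\sigma$. Hence $\sigma_1,\ldots,\sigma_{\rho-1},\sigma$ are coordinates on the fibers of the affine bundle, including those over $\varepsilon=0$.
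\end{enumerate}

All generators of~(\ref{deRham}) have nonnegative weights, so an element of weight less than $s$ involves neither $\sigma_\rho$ nor $d\sigma_\rho$. Expand it in monomials in the remaining $\sigma_j$, $d\sigma_j$ and the exterior generators, with coefficients $F\in\Sym\C[x]'_{<s}$. By the three conclusions, it has no pole along the $i$th divisor exactly when all the expressions $\varepsilon^{b_i}F(\varepsilon^{-1}\varphi_0+\varphi_1)$ are regular at $\varepsilon=0$. By Proposition~\ref{growth} this holds for every $i$ exactly when all the $F$ lie in $V^*$.

Monomials $x^j$ with $j\ge s$ cannot occur in weights less than $s$. So in these weights~(\ref{CE}) is the tensor product of $V^*\otimes\Lambda\C[x]'$ and the de Rham complex of $\C[\sigma_1,\ldots,\sigma_{\rho-1}]$. The Poincar\'e lemma completes the proof.
\end{proof}

It now suffices to understand how $C_s$ changes when one stratum is added.

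\section{The contributions of the strata}\label{calc}

Let $T_s$ be the hypercohomology of $\cK_s$ with supports in $\fM_s\setminus\fM_{s-1}$. We take $\fM_{-1}$ to be empty, so that $T_0=C_0=\C$, in agreement with $\Phi_0=1$. Fix $s\ge1$ and abbreviate $W^s,K_s,U_s,c_s$ to $W,K,U,c$. Let $L$ be the one-dimensional representation defining $\cL_s$. By Proposition~\ref{embed} there is a long exact sequence
\begin{equation}\label{les}
\ldots\to T^i_s\to C^i_s\to C^i_{s-1}\to T^{i+1}_s\to\ldots
\end{equation}

The local cohomology of $\C[X_s]$ along the linear subspace $\omega=0$ is concentrated in cohomological degree $c$. It is spanned over $\C[B]$ by the monomials in which all entries of $\omega$ have negative exponents. As a $K$-module it is thus $\C[B]\otimes\det N\otimes\Sym N$, where $N$ is $(W_{s-1})^*$ placed in weight $s-1$. Hence $T_s$ is the cohomology of a complex with underlying space
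\begin{equation}\label{local}
\big(\Lambda U^*\otimes\C[B]\otimes\det N\otimes\Sym N\otimes L\otimes\Sym W'\otimes\Lambda\,\C[x]'_{<s}\big)^K,
\end{equation}
in which $\Lambda^jU^*\otimes\ldots\otimes\Lambda^l$ has cohomological degree $j+l+c$.

\begin{propos}\label{bounds}
~

(a) If $C_s^i$ is nonzero in degree $d$, then $d-i\le b_s$.

(b) If $T_s^i$ is nonzero in degree $d$, then $d-i\ge b_s$.
\end{propos}
\begin{proof}
Consider the subgroup of scalars in $K$. It acts with exponent $1$ on $W$ and on the entries of $\omega$, with exponent $0$ on the entries of $B$, and with exponent $-1$ on $U^*$ and $N$. On $L$ the exponent is $-\sum_{i=1}^na_i\dim W_{i-1}=-b_s$.

(a) Take a component of~(\ref{CE}) that involves $\Lambda^jU^*$, $\Sym^\beta W'$, $\Lambda^l$ and has degree $e$ in $\omega$. Invariance forces $\beta-j+e-b_s=0$. Since $d=\beta+l$ and $i=j+l$, we get $d-i=b_s-e$.

(b) For a component of~(\ref{local}) involving $\Sym^eN$ invariance forces $\beta-j-c-e-b_s=0$. Now $i=j+l+c$, and so $d-i=b_s+e$.
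\end{proof}

The next statement is the key to Theorem~\ref{main}.

\begin{theorem}\label{pure}
The space $T_s^i$ is concentrated in degree $b_s+i$, and
$$H^i(P,V^*)\cong\bigoplus_{s\ge0}T_s^i$$
with all the gradings respected.
\end{theorem}
\begin{proof}
If the map $C^i_{s-1}\to T^{i+1}_s$ in~(\ref{les}) were nonzero in degree $d$, Proposition~\ref{bounds} would give $b_s+1\le d-i\le b_{s-1}$. This is impossible because $a_s\ge0$. So~(\ref{les}) splits into short exact sequences and $C_s\cong T_0\oplus\ldots\oplus T_s$. In particular, both bounds of Proposition~\ref{bounds} apply to $T_s$, which is the first claim. The second follows from Theorem~\ref{limit} as $\rho\to\infty$.
\end{proof}

Consequently $T_s$ is determined by its Euler characteristic. For a finite dimensional representation $M$ of $K$ equipped with a weight grading put
$$\chi(M)=\charac\big(\C[B]\otimes\Sym W'\otimes M\big)^K.$$
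In each degree $d$ the space~(\ref{local}) is a finitely generated module over the positively graded ring $\C[B]^K$, since $e\le d$ in the proof above. So its homogeneous components are finite dimensional, and
\begin{multline}\label{euler}
\sum_i(-1)^i\charac T_s^i=(-1)^c\prod_{\substack{0\le j<s\\ j\not\equiv-1}}(1-\charac x^j)\\
\times\sum_{e,j\ge0}(-1)^j\chi\big(L\otimes\det N\otimes\Sym^eN\otimes\Lambda^jU^*\big).
\end{multline}

To evaluate this we view $\C[B]\otimes\Sym W'$ as the ring of functions on the vector space $Y$ of collections $(B,\varphi_1,\ldots,\varphi_m)$ with $\varphi_r\in(W_{r-1})^*$. Call a collection \emph{stable} if the functionals $\varphi_rB^j$ span $W^*$. This is the usual stability condition for a framed quiver~\cite{king}. The group $K$ acts freely on the stable locus, and the quotient $\cQ$ is a smooth variety, projective over the cone $\Spec\C[B]^K$. Each $M$ defines a vector bundle on $\cQ$, which we denote by the same letter. The torus with characters $y_1,\ldots,y_m,p$ acts on $\cQ$ and on these bundles.

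\begin{propos}\label{fixed}
The torus fixed points of $\cQ$ are indexed by $\Omega_s$, and this set is nonempty. At the point $w$ the space $W^*$ has the basis
$$\varphi_rB^{r-j}\in(W_{j-1})^*,\qquad(r,j)\in D(w),$$
with characters $z_rp^{1-j}$.
\end{propos}
\begin{proof}
A point of $\cQ$ is a graded quotient of the free module with basis $\varphi_1,\ldots,\varphi_m$ over the polynomials in $B$, having the graded dimension of $W^*$. The monomials $\varphi_rB^j$ have pairwise distinct characters $y_rp^j$. Hence the fixed points are the quotients by monomial submodules, given by $\varphi_rB^{r-w_r}=0$ for some $w_r\le r$. The condition on the graded dimension is
$$\sum_r(x^{w_r}+\ldots+x^{r-1})=1+x+\ldots+x^{s-1}\quad\text{in }\C[x]/(x^n-1).$$
It holds if and only if it holds at $x=1$ and after multiplication by $1-x$. These two conditions read $\sum(r-w_r)=s$ and $x^s+\sum x^{w_r}=1+x+\ldots+x^m$, which means that $w\in\Omega_s$.

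Finally, $(1,\ldots,m)\in\Omega_0$. An element of $\Omega_{s-1}$ yields an element of $\Omega_s$ if its entry congruent to $s$ is lowered by one.
\end{proof}

We call $M$ \emph{negative} if it is a direct sum of subrepresentations of tensor powers of $W^*$. All the representations in~(\ref{euler}) are negative. The next lemma is an instance of Teleman's quantization theorem~\cite{tel}, and we include the argument.

\begin{lemma}\label{quant}
For negative $M$ one has $H^0(\cQ,M)=(\C[Y]\otimes M)^K$ and $H^i(\cQ,M)=0$ for $i>0$.
\end{lemma}
\begin{proof}
Stratify $Y$ by the graded dimension of the common kernel $W^\circ$ of all the $\varphi_rB^j$. It is enough to show that the equivariant local cohomology of $M\otimes\cO$ along each stratum with $W^\circ\ne0$ vanishes.

Fix such a $W^\circ$ and a graded complement $\overline W$. The stratum is $K\times^{K^+}Y^+$. Here $K^+$ is the stabilizer of $W^\circ$, and $Y^+$ is the product of three factors: the stable locus for $\overline W$, the space $\Hom_1(W^\circ,W^\circ)$ and the space $\Hom_1(\overline W,W^\circ)$. (The subscript indicates maps raising the residue by one.) In particular, the stratum is smooth. Its normal bundle $\cN$ has positive rank, because the stable locus is nonempty by Proposition~\ref{fixed}. Over $Y^+$ the bundle $\cN$ is a quotient of the trivial bundle with fiber $\Hom_1(W^\circ,\overline W)\oplus((W^\circ)')^*$.

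The local cohomology sheaf has an exhaustive filtration with quotients $M\otimes\det\cN\otimes\Sym^e\cN$. The $K^+$-equivariant cohomology of such a bundle on $Y^+$ is computed from the Levi invariants in
$$\Lambda\mathfrak n^*\otimes H^*(Y^+,M\otimes\det\cN\otimes\Sym^e\cN),$$
where $\mathfrak n$ is the Lie algebra of the unipotent radical of $K^+$. Consider the central subgroup of the Levi which scales $W^\circ$ and fixes $\overline W$. It fixes the first two factors of $Y^+$ pointwise. Its exponents on the functions on the third factor, on $\mathfrak n^*$ and on $M$ are nonpositive. Its exponent on the fibers of $\cN$ over the fixed locus is $-1$. Owing to the factor $\det\cN$, all exponents on the displayed space are negative, so there are no invariants.
\end{proof}

\begin{propos}\label{contribution}
One has $\chi(L\otimes\det N)=\Phi_s$ and
$$\sum_i(-1)^i\charac T_s^i=(-1)^c\,\Phi_s\prod_{i=1}^{s-c}(1-t_i).$$
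\end{propos}
\begin{proof}
By Lemma~\ref{quant} every term $\chi(M)$ in~(\ref{euler}) is the Euler characteristic of an equivariant bundle on $\cQ$. On $\cQ$ the bundle $N=(W_{s-1})^*$ is spanned by the image of the map
$$U^*=(W_s)^*\to N,\qquad\psi\mapsto\psi B,$$
together with the section $\varphi_r$ for $r\equiv s$, which is present only if $s\not\equiv0$. The rank of $U^*$ is $c$ if $s\equiv0$ and $c-1$ otherwise. The map preserves weights, and $\varphi_r$ has character $y_rp^{s-1}=\charac x^{s-1}$. Hence $N\cong U^*$ if $s\equiv0$, and $N\cong U^*\oplus\cO x^{s-1}$ otherwise.

It follows that the sum over $e$ and $j$ in~(\ref{euler}) equals $\chi(L\otimes\det N)$ in the first case and $\chi(L\otimes\det N)/(1-\charac x^{s-1})$ in the second. In both cases the factors $1-\charac x^j$ that remain are those with $0\le j\le s-2$ and $j\not\equiv-1$. There are $s-1-\lfloor(s-1)/n\rfloor=s-c$ of them, and they are $1-t_1,\ldots,1-t_{s-c}$.

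We compute $\chi(L\otimes\det N)$ by the fixed point formula in equivariant $K$-theory (see~\cite[Sections 5.10 and 5.11]{cg}). It applies because $\cQ$ is smooth and is projective over a cone contracted by the torus. By Proposition~\ref{fixed} the fiber of $L$ at $w$ has character
$$\prod_{(r,j)\in D(w)}(z_rp^{1-j})^{a_j}\cdot\prod_{j=1}^sp^{(j-1)a_j}=\mu_w,$$
where we used $\sum_{(r,j)\in D(w)}a_j=b_s$. The fiber of $\det N$ has character $\prod z_rp^{s-j}$, the product being over the $(r,j)\in D(w)$ with $j\equiv s$. The cotangent space is the difference of $Y^*$ and the dual of the Lie algebra of $K$, so its character is
$$\sum_{i\in\Z/n}\charac W_i\cdot\Big(p\charac W_{i+1}^*-\charac W_i^*+\sum_{r\equiv i+1}y_r\Big).$$
In the basis of Proposition~\ref{fixed} the expression in parentheses telescopes. It equals $y_lp^{l-w_l}=z_lp^{1-w_l}$ if $i+1\equiv w_l$, and it vanishes if $i+1\equiv s$. Thus the cotangent characters are $z_lz_r^{-1}p^{j-w_l}$ for $(r,j)\in D(w)$ with $j\equiv w_l$. The contribution of the point $w$ is therefore $\mu_w\nu_w$, as required.
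\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Being the character $\chi(L\otimes\det N)$, the series $\Phi_s$ has nonnegative integer coefficients. The action of the scalars in $K$ shows that its degree is $b_s+c_s$. By Theorem~\ref{pure} the part of degree $b_s+i$ of the Euler characteristic of $T_s$ is $(-1)^i\charac T^i_s$. So Proposition~\ref{contribution} gives
$$\sum_iu^i\charac T^i_s=u^{c_s}\Phi_s\prod_{i=1}^{s-c_s}(1+ut_i).$$
Summing over $s$ and applying Theorem~\ref{pure} once more we obtain~(\ref{poincare}). In particular, $\Phi_s$ is a part of $\charac H_{c_s}(P,V)$, so it contains no negative powers of the variables.
\end{proof}

\section{The vertices of $\Pi$}

In this section $\lambda$ is regular. We prove Theorem~\ref{vertices} by matching the fixed points of Section~\ref{calc} with the simple vertices of $\Pi$. All series are regarded as elements of $\mathbb F((q))$, where $\mathbb F=\C(z_1,\ldots,z_m)$.

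\begin{lemma}\label{unique}
Let $\mathcal M$ be a set of Laurent monomials in $q,z_1,\ldots,z_m$ with only finitely many elements of $q$-degree below any given bound. Suppose that $\gamma_\mu\in\mathbb F[[q]]$ and that $\sum_{\mu\in\mathcal M}\gamma_\mu\mu^h=0$ for all integers $h\ge1$. Then all the $\gamma_\mu$ are zero.
\end{lemma}
\begin{proof}
Otherwise let $q^e\mu_1,\ldots,q^e\mu_l$, with $\mu_i\in\mathbb F$, be the monomials of least $q$-degree among those with nonzero coefficients, and let $\gamma_1,\ldots,\gamma_l$ be these coefficients. Then $\sum\gamma_i\mu_i^h$ is divisible by $q^h$ for every $h$. Use this for $h,\ldots,h+l-1$ and invert the Vandermonde matrix over $\mathbb F$. We find that each $\gamma_i$ is divisible by $q^h$ for every $h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertices}]
Setting $u=-1$ in~(\ref{poincare}) gives
\begin{equation}\label{ours}
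\charac V=\sum_{s\ge0}\sum_{w\in\Omega_s}\mu_w\cdot\frac{(-1)^{c_s}\nu_w}{\prod_{i>s-c_s}(1-t_i)}.
\end{equation}
Each summand of~(\ref{ours}), and each summand of~(\ref{bosonic}), is the product of a monomial and a nonzero element of $\mathbb F[[q]]$ independent of $\lambda$. Replacing $\lambda$ by $h\lambda$ raises the monomial to the power $h$.

The monomials in~(\ref{bosonic}) are pairwise distinct because $\lambda$ is regular. They are characters of integer points of $\Pi$, so only finitely many have $q$-degree below a given bound. The monomials $\mu_w$ are pairwise distinct too, since the sequence $(b_i)$ is strictly increasing and the exponent of $z_r$ determines $w_r$. For $w\in\Omega_s$ the $q$-degree of $\mu_w$ is at least $\frac1n\sum_{j=1}^s(j-m)a_j$, which tends to infinity with $s$.

Lemma~\ref{unique}, applied to the difference of~(\ref{bosonic}) and~(\ref{ours}), now shows that the two sums have the same terms with the same monomials. So the simple vertices $\ell$ of $\Pi$ are in bijection with $\bigsqcup_s\Omega_s$. Under this bijection $\prod t_i^{\ell_i}=\mu_w$, and $\tau_\ell$ is the term of~(\ref{ours}) indexed by $w$. For $w\in\Omega_s$ the sum of the coordinates of $\ell$ is the degree of $\mu_w$, which is $b_s$. Hence the left-hand side in Theorem~\ref{vertices} equals
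$$(-1)^{c_s}\Phi_s\prod_{i=1}^{s-c_s}(1-t_i).$$
Since the $b_s$ are pairwise distinct, Theorem~\ref{main} identifies this with the Euler characteristic of the strand $d-i=b_s$.
\end{proof}

\end{document}
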